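\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{pfcite}[1]{\noindent\textbf{Proof of~#1.}}{\hfill$\Box$\medskip}

\newcommand{\Khk}{K_h^k}
\newcommand{\bdelta}{\hat{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A greedy proof of the multipartite Alon-Yuster theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Martin and Skokan. Let $H$ be a $k$-colorable graph, let $\gamma>0$ and let $n$ be a large multiple of $|V(H)|$. If a $k$-partite graph has $n$ vertices in each class, and each vertex has at least $(k-1)n/k+\gamma n$ neighbors in every class but its own, then its vertices can be covered by disjoint copies of $H$. The same proof allows $\gamma=n^{-c}$ for some $c=c(k,H)>0$.

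The tiles are removed one at a time, and a potential function keeps the degree condition true for the vertices that remain. No regularity lemma, blow-up lemma, nibble or linear programming duality is used.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A \textit{perfect $H$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $H$ that together cover $V(G)$. Hajnal and Szemer\'edi~\cite{HSz} proved that minimum degree $(k-1)n/k$ forces a perfect $K_k$-tiling in an $n$-vertex graph whenever $k\mid n$. Up to an error term, the same degree suffices for every $k$-chromatic graph.

\begin{thm}[Alon, Yuster~\cite{AY}]\label{thm:ay}
For every $k$-chromatic graph $H$ and every $\gamma>0$, all sufficiently large multiples $n$ of $|V(H)|$ have the following property: each $n$-vertex graph of minimum degree at least $(k-1)n/k+\gamma n$ has a perfect $H$-tiling.
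\end{thm}

Our subject is the analogue of Theorem~\ref{thm:ay} in which $G$ is itself $k$-partite.

\subsection{Background}
Let $G=(V_1,\ldots,V_k;E)$ be $k$-partite. A set $U\subseteq V(G)$ is \textit{balanced} if it meets every class in the same number of vertices. We call this number the \textit{width} of $U$ and denote it by $\|U\|$. The graph $G$ is balanced if $V(G)$ is. We write $\bdelta_k(G)$ for the least value of $|N(v)\cap V_j|$ over all $j\in[k]:=\{1,\ldots,k\}$ and $v\notin V_j$.

Fischer~\cite{Fis} conjectured that a balanced $k$-partite graph on $kn$ vertices with $\bdelta_k(G)\geq(k-1)n/k$ has a perfect $K_k$-tiling. Asymptotic versions were proved by Keevash and Mycroft~\cite{KM}, using hypergraph regularity, and by Lo and Markstr\"om~\cite{LM}, using Farkas' Lemma, two rounds of random sampling, the Frankl-R\"odl nibble theorem and absorption. For large $n$, Keevash and Mycroft~\cite{KM2} then showed that the conjecture holds apart from one family of exceptions.

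Martin and Skokan~\cite{MS} extended the asymptotic result from $K_k$ to all $k$-colorable graphs. They find a fractional tiling of a reduced graph by linear programming duality, split and rebalance the clusters, and apply the Blow-up Lemma. The later multipartite K\"uhn-Osthus theorem of Martin, Mycroft and Skokan~\cite{MMS} uses their result as an ingredient.

There are also regularity-free approaches to related problems. Lang~\cite{Lang} developed a general framework for perfect tilings, based on subsampling and blow-ups, and notes that its techniques extend to partite hosts. Wang and Wei~\cite{WW} recently gave an elementary argument for tiling non-partite graphs with blow-ups of $K_k$. It enlarges a tiling by means of blow-ups of $K_{k+1}$, which a $k$-partite graph does not contain.

\subsection{Main Result}
Write $\Khk$ for the complete $k$-partite graph whose classes have size $h$. We give a new proof of the main theorem of~\cite{MS}.

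\begin{thm}[Martin, Skokan~\cite{MS}]\label{thm:main}
For all integers $k\geq2$ and $h\geq1$ and all $\gamma\in(0,1)$ there is an $n_0$ with the following property. If $n\geq n_0$ and $h\mid n$, then every balanced $k$-partite graph $G$ on $kn$ vertices with $\bdelta_k(G)\geq\left(\frac{k-1}{k}+\gamma\right)n$ has a perfect $\Khk$-tiling.
\end{thm}

If $H$ has $h$ vertices and a proper $k$-coloring, then the $k$ cyclic shifts of that coloring give a perfect $H$-tiling of $\Khk$. So Theorem~\ref{thm:main} yields the statement in the abstract.

The idea of the proof is that fractional tilings need never be rounded. For any weights on the vertices, the degree condition supplies one copy of $\Khk$ whose weight is at most about average. We give large weight to the neighbors of those vertices whose degree is running low, delete such a copy, and repeat. The degree condition then survives until only polylogarithmically many vertices are left. So few vertices are easy to absorb.

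Several ingredients are borrowed. Sorting the classes by weight and averaging over cyclic orders is how Lo and Markstr\"om~\cite{LM} prove the fractional theorem for $K_k$; see also~\cite{MMS}. The convexity argument for counting blow-ups goes back to Erd\H{o}s~\cite{Erd}. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz}, and our absorber is of the kind used in~\cite{LM}. Exponential potentials are standard in balancing games~\cite{Spe} and in Young's rounding without solving the linear program~\cite{You}. Random processes guided by fractional matchings have been used in Dirac-type counting problems~\cite{GGJKO,KSW}. Our contribution is Lemma~\ref{lem:greedy}, in which a potential preserves the degree condition from one tile to the next. It replaces the regularity method of~\cite{MS} and the sampling and nibble of~\cite{LM}.

\subsection{Structure of the Paper}
Section~\ref{sec:light} finds a single copy of $\Khk$ of small weight. In Section~\ref{sec:mainproof} we iterate this and deduce Theorem~\ref{thm:main}. Both sections use one counting fact, which is proved in Section~\ref{sec:facts}. Section~\ref{sec:conc} discusses the error term.

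\section{Light Tiles}
\label{sec:light}
Throughout, $k\geq2$ and $h\geq1$ are fixed, and
$$ r:=kh,\qquad q:=kh^k. $$
In every statement below, $G$ is a $k$-partite graph with vertex set $V$ and classes $V_1,\ldots,V_k$ of size $n$.

A \textit{tile} is a balanced set of width $h$ in which any two vertices from different classes are adjacent. A set is \textit{tileable} if it is a disjoint union of tiles; this includes the empty set. A tileable set is balanced, and its width is a multiple of $h$. Our goal is to show that $V$ is tileable.

Let $\Omega:=V_1^h\times\cdots\times V_k^h$. An $r$-tuple in $\Omega$ is \textit{complete} if any two of its entries from different classes are adjacent. Thus a complete tuple without repeated entries forms a tile.

\begin{fact}\label{fact:count}
Let $\eps>0$ and $\bdelta_k(G)\geq(k-1)n/k$. Let $\pi:[k]\to\{0,\ldots,k-1\}$ be a bijection, and let $A_i\subseteq V_i$ satisfy $|A_i|\geq(\pi(i)/k+\eps)n$ for all $i\in[k]$. Put $A:=\bigcup_iA_i$.
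\begin{enumerate}[(i)]
\item With probability at least $\eps^q$, a uniformly random member of $\Omega$ is complete and has all its entries in $A$.
\item If $n>kh^2\eps^{-q}$, then $A$ contains a tile.
\end{enumerate}
\end{fact}

For a function $x:V\to[0,1]$ and a set $X\subseteq V$, write $x(X):=\sum_{u\in X}x(u)$.

\begin{lem}[Light Tile Lemma]\label{lem:light}
Let $0<\eps\leq1/k$, $n>kh^2\eps^{-q}$ and $\bdelta_k(G)\geq(k-1)n/k$. For every $x:V\to[0,1]$ there is a tile $T$ with
$$ \frac{x(T)}{h}\leq\frac{x(V)}{n}+k\eps. $$
\end{lem}

\begin{pf}
For $0<y\leq1$, let $f_i(y)$ be the weight of the $\lceil yn\rceil$-th lightest vertex of $V_i$. For $y>1$, let $f_i(y):=1$. Then $f_i$ is non-decreasing and $\int_0^1f_i=x(V_i)/n$.

For $j=0,\ldots,k-1$, let $\pi_j(i):=(i+j)\bmod k$. Apply Fact~\ref{fact:count}(ii) with $A_i$ consisting of the $\lceil(\pi_j(i)/k+\eps)n\rceil$ lightest vertices of $V_i$. This gives a tile $T_j$ with $x(T_j)/h\leq\sum_if_i(\pi_j(i)/k+\eps)$. As $j$ varies, $\pi_j(i)$ takes each of the values $0,\ldots,k-1$ once. Hence
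$$ \frac1k\sum_{j=0}^{k-1}\frac{x(T_j)}{h}
\leq\sum_{i=1}^k\frac1k\sum_{j=0}^{k-1}f_i\Big(\frac jk+\eps\Big)
\leq\sum_{i=1}^k\int_{\eps}^{1+\eps}f_i
\leq\frac{x(V)}{n}+k\eps, $$
and one of the $T_j$ is as required.
\end{pf}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}
Let $G$ be as in Theorem~\ref{thm:main}. The degree hypothesis forces $\gamma\leq1/k$. Put $s:=\lfloor n^{1/5}\rfloor$. For all sufficiently large $n$ we have
\begin{align}
r^4s^4/n+sn^r\exp\big(-s\gamma^{q(r+1)}\big)&<1, \label{eq:one}\\
r^2s^2&\leq\gamma n/2, \label{eq:two}\\
kh^2\big(2\gamma^{-1}\ln(k^2n^{k+2})\big)^q&\leq s. \label{eq:three}
\end{align}
We need nothing else about the size of $n$.

\subsection{Removing tiles greedily}
The next lemma holds for every $n\geq1$ and $\gamma>0$.

\begin{lem}[Greedy Lemma]\label{lem:greedy}
Let $\bdelta_k(G)\geq\left(\frac{k-1}{k}+\gamma\right)n$, and put $\eps:=\gamma/\ln(k^2n^{k+2})$. Then there is a balanced set $U$ of width at most $kh^2\eps^{-q}$ such that $V\setminus U$ is tileable.
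\end{lem}

\begin{pf}
Note that $\eps\leq\gamma\leq1/k$. Let $\cN$ be the family of the $k(k-1)n$ sets $N(v)\cap V_j$ with $j\in[k]$ and $v\notin V_j$, taken with multiplicity. For a nonempty balanced set $U$ and $S\in\cN$, define
$$ d_U(S):=\frac{|S\cap U|}{\|U\|}\in[0,1]
\qquad\text{and}\qquad
\Phi(U):=\|U\|^{k+1}\sum_{S\in\cN}e^{-d_U(S)/\eps}. $$
By the degree condition and the choice of $\eps$,
\begin{equation}\label{eq:start}
\Phi(V)\leq k^2n^{k+2}\,e^{-\gamma/\eps}\,e^{-(k-1)/(k\eps)}=e^{-(k-1)/(k\eps)}.
\end{equation}

Choose a smallest nonempty balanced set $U$ such that $V\setminus U$ is tileable and $\Phi(U)\leq\Phi(V)$. One exists, since $V$ qualifies. Put $m:=\|U\|$ and suppose, for a contradiction, that $m>kh^2\eps^{-q}$.

Each term $e^{-d_U(S)/\eps}$ is at most $\Phi(U)$, so \eqref{eq:start} gives $d_U(S)\geq(k-1)/k$ for every $S\in\cN$. Therefore $\bdelta_k(G[U])\geq(k-1)m/k$, and Lemma~\ref{lem:light} applies to $G[U]$. We use it with the weights
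$$ x(u):=\sum_{S\in\cN:\,u\in S}w(S),\qquad\text{where}\qquad
w(S):=\frac{e^{-d_U(S)/\eps}}{\sum_{S'\in\cN}e^{-d_U(S')/\eps}}. $$
The $w(S)$ sum to $1$, so $x(u)\in[0,1]$. Every nonempty balanced $X\subseteq U$ satisfies $x(X)/\|X\|=\sum_Sw(S)d_X(S)$. So the lemma gives a tile $T\subseteq U$ such that the numbers $\Delta(S):=d_T(S)-d_U(S)\in[-1,1]$ satisfy
\begin{equation}\label{eq:drift}
\sum_{S\in\cN}w(S)\Delta(S)\leq k\eps.
\end{equation}

Let $U':=U\setminus T$. Since $m>2h\eps^{-2}$, we have $m-h>h\eps^{-2}$. Hence $U'$ is nonempty and $t:=h/(\eps(m-h))\leq\eps$. The identity $(m-h)d_{U'}(S)=m\,d_U(S)-h\,d_T(S)$ can be written as
$$ -d_{U'}(S)/\eps=-d_U(S)/\eps+t\Delta(S). $$
Using $e^y\leq1+y+y^2$ for $|y|\leq1$, together with \eqref{eq:drift} and $t\leq\eps$, we obtain
\begin{align*}
\Big(\frac{m}{m-h}\Big)^{k+1}\frac{\Phi(U')}{\Phi(U)}
=\sum_{S\in\cN}w(S)e^{t\Delta(S)}
&\leq1+tk\eps+t^2\\
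&\leq1+\frac{(k+1)h}{m-h}
\leq\Big(\frac{m}{m-h}\Big)^{k+1}.
\end{align*}
Thus $\Phi(U')\leq\Phi(U)$. As $V\setminus U'=(V\setminus U)\cup T$ is tileable, this contradicts the minimality of $U$.
\end{pf}

\subsection{Setting aside the absorbers}

\begin{lem}[Absorbing Lemma]\label{lem:absorb}
Let $\bdelta_k(G)\geq\left(\frac{k-1}{k}+\gamma\right)n$ and assume \eqref{eq:one}. There is a tileable set $W$ with $|W|\leq r^2s^2$ such that $W\cup U$ is tileable for every balanced $U\subseteq V\setminus W$ whose width is at most $s$ and divisible by $h$.
\end{lem}

\begin{pf}
An \textit{array} is an $r\times r$ matrix $Z=(z_{ab})$ whose rows belong to $\Omega$. Its diagonal then belongs to $\Omega$ too. We say that $Z$ \textit{absorbs} $u=(u_1,\ldots,u_r)\in\Omega$ if
\begin{enumerate}[({A}1)]
\item the diagonal of $Z$ is complete, and
\item for each $a\in[r]$, row $a$ is complete, and it stays complete when $z_{aa}$ is replaced by $u_a$.
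\end{enumerate}
Suppose that $Z$ absorbs $u$ and that the $r^2+r$ entries of $Z$ and $u$ are distinct. Then these entries form a tileable set, the tiles being the $r$ altered rows and the diagonal.

Fix $u\in\Omega$ and let $Z$ be a uniformly random array. By Fact~\ref{fact:count}(i) with $A=V$, condition (A1) holds with probability at least $\gamma^q$. Now condition on the diagonal; the rows remain independent. Fix $a$, and let $V_i$ be the class containing $u_a$ and $z_{aa}$. Put
$$ A_i:=V_i\qquad\text{and}\qquad A_j:=N(u_a)\cap N(z_{aa})\cap V_j\quad(j\neq i). $$
Then $|A_j|\geq\left(\frac{k-2}{k}+2\gamma\right)n$ for $j\neq i$, so Fact~\ref{fact:count}(i) applies with $\eps=\gamma$ and any $\pi$ with $\pi(i)=k-1$. A complete tuple with entries in $\bigcup_jA_j$ stays complete when its $a$-th entry is overwritten by $z_{aa}$ or by $u_a$. Row $a$ is distributed as a uniform member of $\Omega$ with its $a$-th entry overwritten by $z_{aa}$. So it satisfies (A2) with probability at least $\gamma^q$. Altogether, $Z$ absorbs $u$ with probability at least $\gamma^{q(r+1)}$.

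Take $s^2$ independent random arrays, grouped into $s$ batches of size $s$. The probability that two of their $r^2s^2$ entries coincide is at most $r^4s^4/n$. The probability that, for some $u\in\Omega$, some batch has no array absorbing $u$ is at most $sn^r\exp(-s\gamma^{q(r+1)})$. By \eqref{eq:one}, there is an outcome in which neither happens. Keep those arrays whose rows are all complete, and let $W$ be the set of their entries. The rows tile $W$.

Given $U$ as in the statement, split it into at most $s$ tuples from $\Omega$. Assign to the $\ell$-th tuple an array of the $\ell$-th batch that absorbs it; by (A2), this array was kept. Tile each assigned array together with its tuple, and tile the other kept arrays by their rows.
\end{pf}

\subsection{Completing the tiling}
Take $W$ from Lemma~\ref{lem:absorb}. Since $W$ is tileable, $G-W$ is balanced and its class size $n'\leq n$ is a multiple of $h$. By \eqref{eq:two}, we have $n'\geq1$ and
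$$ \bdelta_k(G-W)\geq\Big(\frac{k-1}{k}+\frac\gamma2\Big)n'. $$
Apply Lemma~\ref{lem:greedy} to $G-W$, with $\gamma/2$ in place of $\gamma$. It gives a balanced set $U\subseteq V\setminus W$ such that $V\setminus(W\cup U)$ is tileable, and $\|U\|\leq s$ by \eqref{eq:three}. Also, $h$ divides $\|U\|$, because it divides both $n'$ and the width of $V\setminus(W\cup U)$. Hence $W\cup U$ is tileable, and so is $V$. Theorem~\ref{thm:main} follows.\hfill$\Box$

\section{Proof of the Counting Fact}
\label{sec:facts}

\begin{pfcite}{Fact~\ref{fact:count}}
Relabel the classes so that $\pi(i)=i-1$. For $0\leq i\leq k$, sample $h$ vertices from each of $V_1,\ldots,V_i$ and one vertex from each of $V_{i+1},\ldots,V_k$, all uniformly and independently. Call the sample \textit{good} if it lies in $A$ and any two of its vertices from different classes are adjacent. Let $p_i$ be the probability that it is good.

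We can build a clique by choosing $v_1\in A_1,\ldots,v_k\in A_k$ in turn. Each earlier vertex has at most $n/k$ non-neighbors in $V_i$, so there are at least $|A_i|-(i-1)n/k\geq\eps n$ choices for $v_i$. Thus $p_0\geq\eps^k$.

The experiments defining $p_{i-1}$ and $p_i$ agree outside $V_i$. Given the sample outside $V_i$, let $\rho$ be the proportion of vertices of $V_i$ that extend it to a good sample. By convexity,
$$ p_i=\mathbb{E}[\rho^h]\geq(\mathbb{E}\rho)^h=p_{i-1}^h. $$
Hence $p_k\geq\eps^{kh^k}=\eps^q$, which is (i).

A random member of $\Omega$ has a repeated entry with probability at most $kh^2/n$. Under the hypothesis of (ii), this is less than $\eps^q$. So some complete tuple with entries in $A$ has no repeated entry, and it forms a tile.
\end{pfcite}

\section{Concluding Remarks}
\label{sec:conc}
The size of $n$ entered the proof only through \eqref{eq:one}--\eqref{eq:three}, so $\gamma$ may depend on $n$. Take $\gamma=n^{-c}$ with $c:=1/(6q(r+1))$. Then $s\gamma^{q(r+1)}=(1+o(1))n^{1/30}$, which gives \eqref{eq:one} for large $n$. Inequality \eqref{eq:two} holds because $c<3/5$, and \eqref{eq:three} holds because $\gamma^{-q}\leq n^{1/6}$. Consequently, for all sufficiently large multiples $n$ of $h$, the condition
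$$ \bdelta_k(G)\geq\frac{k-1}{k}\,n+n^{1-c},\qquad c=\frac{1}{6kh^k(kh+1)}, $$
already forces a perfect $\Khk$-tiling. We have not tried to optimize $c$.

The argument does need an error term that grows with $n$. In particular, it does not recover the exact theorem of Keevash and Mycroft~\cite{KM2} for $h=1$.

\end{document}
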